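\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\caA}{\mathcal{A}}
\newcommand{\caD}{\mathcal{D}}
\newcommand{\DM}{\mathbf{DM}}
\newcommand{\KGL}{\mathsf{KGL}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\map}{\mathsf{map}}
\newcommand{\Sym}{\mathsf{Sym}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\colim}{\operatorname{colim}}

\title{\bf A universal coefficient theorem for mixed motives and algebraic $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

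\begin{document}
\maketitle

\begin{abstract}
We show that over a field $k$ of cardinality at least $\aleph_\omega$, rational motivic cohomology is a fully faithful functor from all geometric motives to modules over the motivic cohomology of $k$. For smooth projective varieties, the $K(k)$-linear maps $K(X)\to K(Y)$ are rationally given by $K(X\times Y)$. The proofs combine a determinant identity for symbols with a transfinite computation of Koszul cohomology. The bound $\aleph_\omega$ is sharp once direct sums of geometric motives are allowed. As an application we identify the $E_\infty$ structures on the single $K(k)_\Q$-module $K(X)_\Q$ with those on the corresponding motivic spectrum.
\end{abstract}

\section{Introduction}

A motivic spectrum has a value on every smooth scheme, and its value on the base field is usually regarded as a small part of this information. We ask how much can be recovered from that one value. Which linear maps between values come from algebraic correspondences? Does a coherent multiplication on the value come from one on the motivic spectrum?

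Our starting point is the work of Naumann, Spitzweck and {\O}stv{\ae}r \cite{NSO}. They prove that $\KGL$ has a unique $E_\infty$ structure, by an obstruction theory whose input is a universal coefficient theorem. They deduce uniqueness for the whole $K$-theory presheaf, and leave open the problem for a single spectrum $K(X)$.

Motivic universal coefficient theorems are known for cellular objects \cite[\S7]{DI}. Likewise, modules over Bloch's cycle algebra are known as a model for mixed Tate motives \cite{KM}, \cite{Sp}. The restriction looks unavoidable, since Totaro proved that the K\"unneth theorem characterizes mixed Tate motives \cite[\S7]{To}. For general Chow motives, the classical generic point argument shows that Chow groups over a universal domain detect whether a motive is zero \cite[Lemma 1]{GG}. It does not turn an abstract map into a correspondence. We show that over a large field the universal coefficient theorem needs no cellularity at all.

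Let $\DM(k)$ be the stable $\infty$-category of motives with rational coefficients, and write $\map$ for mapping spectra. Set
\[
\Gamma M=\bigl(\map(\one,M(w))\bigr)_{w\in\Z},\qquad \caA=\Gamma\one .
\]
Then $\Gamma M$ is a graded module over the graded $E_\infty$ algebra $\caA$. For the cohomological motive $h(X)=M(X)^\vee$ of a smooth variety, it consists of shifts of Bloch's cycle complexes of $X$.

Call a motive \emph{small} if, for some countable subfield $k_0\subseteq k$, it is a direct sum of motives each defined over a finitely generated extension of $k_0$. This includes all direct sums of geometric motives and all motives defined over a countable field.

\begin{theorem}\label{main}
The following statements about a field $k$ are equivalent.
\begin{enumerate}
\item[i)] $|k|\ge\aleph_\omega$.
\item[ii)] For every $M\in\DM(k)$ and every small $N$, the map
\[
\map(M,N)\longrightarrow\map_{\caA}(\Gamma M,\Gamma N)
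\]
is an equivalence.
\end{enumerate}
In particular, if $|k|\ge\aleph_\omega$ then $\Gamma$ is fully faithful on geometric motives.
\end{theorem}

Thus, over such a field, the standard model for mixed Tate motives contains every geometric motive, as a module that is usually not compact. Any field satisfies i) after a purely transcendental extension. For $k=\C$, statement ii) is equivalent to $2^{\aleph_0}>\aleph_\omega$, so it is independent of ZFC.

Let $\KGL^X_\Q$ be the motivic spectrum representing $U\mapsto K(X\times U)_\Q$. Our result for $K$-theory is the following.

\begin{theorem}\label{mainK}
Suppose $|k|\ge\aleph_\omega$, and let $X$, $Y$ be smooth $k$-varieties.
\begin{enumerate}
\item[i)] If $X$ is projective, the action of correspondences is an equivalence
\[
K(X\times Y)_\Q\simeq\map_{K(k)_\Q}\bigl(K(X)_\Q,K(Y)_\Q\bigr).
\]
\item[ii)] The space of $E_\infty$ structures on the $K(k)_\Q$-module $K(X)_\Q$ is equivalent to the space of $E_\infty$ structures on the $\KGL_\Q$-module $\KGL_\Q^X$.
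\end{enumerate}
\end{theorem}

It follows that the module $K(X)_\Q$ is a complete invariant of the rational $K$-theoretic motive of a smooth projective variety. Part ii) concerns the rational, $K(k)$-linear form of the problem in \cite{NSO}. We do not settle its integral form.

An underived version holds over every uncountable perfect field, and hence over $\C$ with no set-theoretic assumption. For $X$ smooth, projective and connected of dimension $d$, let $A_*(X)=\bigoplus_w\CH^{d+w}(X,w)_\Q$. This is a graded module over Milnor $K$-theory.

\begin{theorem}\label{mainC}
Let $k$ be uncountable and perfect, and let $X$, $Y$ be smooth, projective and connected. Then the group of graded $K^M_*(k)$-linear maps $A_*(X)\to A_*(Y)$ is $\CH_0(Y_{k(X)})_\Q$.
\end{theorem}

Two earlier reconstruction results are related in spirit. Rovinsky embeds numerical motives into graded representations of the automorphism group of a universal domain \cite{Rov}. Bogomolov--Tschinkel \cite{BT} and Cadoret--Pirutka \cite{CP} recover function fields from their Milnor $K$-rings. In our setting no group action is given, and one evaluates only at the base field.

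Here is an outline. Section \ref{setup} embeds $\DM(k)$ into the derived category of a sheaf of exterior algebras, and reduces the main implication to a vanishing statement, Theorem \ref{vanishing}. Its proof has two ingredients. Section \ref{torsion} shows that a homotopy module with no sections over $k$ is torsion for certain determinants of symbols. Section \ref{depth} shows that small motives have large depth with respect to these determinants. Section \ref{smaller} treats fields of smaller cardinality, and Section \ref{mult} treats $K$-theory and multiplicative structures.

\section{Motives as modules over an exterior algebra}\label{setup}

We use the following facts from \cite[\S\S14--16]{CD}. The category $\DM(k)$ can be constructed with transfers, or from \'etale sheaves without transfers. Its compact objects are the geometric motives. They generate, they are dualizable, and each is defined over a finitely generated field. Purely inseparable extensions do not change $\DM(k)$. We may therefore assume from now on that $k$ is perfect.

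The switch on $\Q(1)^{\otimes2}$ is the identity, so $w\mapsto\Q(w)$ defines a map of spectra $H\Z\to\tau_{\le1}\mathrm{pic}\,\DM(k)$. It lifts to $\mathrm{pic}\,\DM(k)$, because the fiber of the truncation is rational and simply connected. This gives the $E_\infty$ structure on $\caA$ and, as in \cite{Sp}, an adjunction
\[
L:\Mod_\caA\rightleftarrows\DM(k):\Gamma
\]
with $L$ symmetric monoidal. Both functors preserve colimits and the unit is an equivalence on free modules. Hence $\Gamma L\simeq\mathrm{id}$.

Call $Z$ \emph{acyclic} if $\Gamma Z=0$. The cofiber of $L\Gamma M\to M$ is acyclic. So statement ii) of Theorem \ref{main} is equivalent to
\begin{equation}\label{orth}
\map(Z,N)=0\quad\text{for all acyclic $Z$ and all small $N$.}
\end{equation}

All sheaves are \'etale sheaves of $\Q$-vector spaces on $Sm/k$, unless stated otherwise. Let $T$ be the free sheaf on $\mathbb G_m$ modulo the unit section, and let
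\[
R=\bigoplus_{w\ge0}\Lambda^wT .
\]
We call $w$ the weight. A unit $u$ on $U$ gives a section $[u]\in R_1(U)$. Sections of even weight are central. By an $R$-module we mean a sheaf of $\Z$-graded left $R$-modules. These form a Grothendieck category, with derived category $D(R)$.

Let $\caD$ be the derived category of sheaves and $\Sigma^\infty:\caD\rightleftarrows\DM(k):\Omega^\infty$ the usual adjunction. The next lemma is a rational form of the description of spectra as modules over a symmetric algebra.

\begin{lemma}\label{embed}
There is a fully faithful exact functor $\Phi:\DM(k)\to D(R)$ with $\Phi(E)_w=\Omega^\infty(E(w)[w])$, on which $T$ acts through the bonding maps.
\end{lemma}

\begin{proof}
The functor $(B_w)\mapsto\bigoplus_w(\Sigma^\infty B_w)(-w)$ from graded objects of $\caD$ to $\DM(k)$ is symmetric monoidal. Let $R'$ be the symmetric algebra on $T[-1]$, placed in weight one. Since $\Sigma^\infty T[-1]=\Q(1)$, the functor sends $R'$ to the polynomial algebra $\one[x]$. Base change along $x\mapsto1$ gives a functor $\Mod_{R'}\to\DM(k)$, with right adjoint $E\mapsto(\Omega^\infty E(w))_w$.

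The source of the counit is the cofiber of $x-1$ on $\bigoplus_w(\Sigma^\infty\Omega^\infty E(w))(-w)$. Thus the counit is the standard presentation
\[
\colim_w\,(\Sigma^\infty\Omega^\infty E(w))(-w)\longrightarrow E
\]
of a spectrum, which is an equivalence. Hence the right adjoint is fully faithful. Finally $R'_w=\Lambda^wT[-w]$, so shifting weight $w$ by $[w]$ identifies $\Mod_{R'}$ with $D(R)$.
\end{proof}

The homology sheaves $h_j(E)$ of $\Phi(E)$ are the homotopy objects of $E$ for the homotopy $t$-structure. Objects $H$ of its heart are called homotopy modules. We need three of their properties.

\begin{enumerate}
\item[(H1)] The Zariski and \'etale cohomology of $H$ agree. On a smooth scheme $U$, the Zariski sheaf $H_w$ has a flasque Gersten resolution with terms
$\bigoplus_{y\in U^{(q)}}i_{y*}H_{w-q}(\kappa(y))$.
Its differential commutes up to sign with multiplication by units. See \cite[13.9, 14.23, 24.11]{MVW} and \cite{De}, \cite{Ro}.

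\item[(H2)] The values of $H$ on fields form a cycle module in the sense of Rost \cite{De}, \cite{Ro}. We extend it to all field extensions by filtered colimits. If $E$ is defined over a perfect subfield $k'$, then by continuity the cycle module of $h_j(E)$ is the restriction of one over $k'$.

\item[(H3)] Let $\theta_1,\dots,\theta_r$ be functions on a smooth scheme $S$ with invertible differences, and let $V=\A^1_S\setminus\bigcup_i\{t=\theta_i\}$. Then
\[
H_w(V)=H_w(S)+\sum_i[t-\theta_i]\,H_{w-1}(S).
\]
Indeed, by Mayer--Vietoris and homotopy invariance, the projection and the units $t-\theta_i$ give an equivalence $M(V)\simeq M(S)\oplus\bigoplus_iM(S)(1)[1]$.
\end{enumerate}

A motive $Z$ is acyclic if and only if $h_j(Z)(k)=0$ for all $j$.

\begin{theorem}\label{vanishing}
Let $n\ge1$ and $|k|\ge\aleph_n$. Let $Z$ be a homotopy module with $Z(k)=0$, and let $H=h_j(N)$ with $N$ small. Then $\Ext^i_R(Z,H)=0$ for $i\le n$.
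\end{theorem}

This proves the implication i)$\Rightarrow$ii) of Theorem \ref{main}, as follows. Let $Z$ be an acyclic motive and $N$ small. By Lemma \ref{embed} and Theorem \ref{vanishing} for all $n$, we have $\map(h_iZ,h_jN)=0$ for all $i,j$. Each homotopy group of $\map(\tau_{\ge-a}Z,\tau_{\le b}N)$ depends only on bounded truncations of the two arguments, so it vanishes. Now $Z=\colim_a\tau_{\ge-a}Z$. Also $N=\lim_b\tau_{\le b}N$, since smooth schemes have finite Zariski cohomological dimension. This gives \eqref{orth}.

\section{Acyclic homotopy modules}\label{torsion}

In this section $k$ is any infinite perfect field. We define a class of torsion $R$-modules, and show that it contains the acyclic homotopy modules.

\subsection{Torsion modules}

A \emph{frame} on a smooth scheme $U$ is a tuple $f=(f_1,\dots,f_m)$ of regular functions such that $m\ge2$ is even and $f_i-f_j$ is invertible for $i\ne j$. For $c\in k^m$, let $U_c\subseteq U$ be the open set on which all $c_i-f_j$ are invertible, and put
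\begin{equation}\label{omega}
\omega_c=\sum_{\sigma\in\Sigma_m}\mathrm{sgn}(\sigma)\,[c_1-f_{\sigma(1)}]\cdots[c_m-f_{\sigma(m)}]\ \in R_m(U_c).
\end{equation}
A homogeneous section $z\in Q(U)$ of an $R$-module is \emph{negligible} if there is a frame on $U$ with $\omega_cz=0$ on $U_c$ for all $c\in k^m$. Frames pull back along arbitrary morphisms, and $\omega_c$ is central. So pullbacks, homogeneous $R$-multiples and homomorphic images of negligible sections are negligible.

We call $Q$ \emph{torsion} if every nonzero subquotient of $Q$ has a nonzero negligible section over some smooth scheme.

\begin{lemma}\label{torsionclass}
\begin{enumerate}
\item[i)] Torsion modules are closed under subquotients, extensions and directed unions.
\item[ii)] If every homogeneous section of $Q$ is locally a finite sum of negligible sections, then $Q$ is torsion.
\item[iii)] Every $Q$ has a largest torsion submodule $t(Q)$, and $Q/t(Q)$ has no nonzero negligible section.
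\end{enumerate}
\end{lemma}

\begin{proof}
i) Subquotients are clear. A nonzero subquotient of an extension, or of a directed union, has a nonzero submodule that is a subquotient of one of the terms.

ii) The hypothesis passes to quotients, so it suffices to treat a nonzero submodule $Q'\subseteq Q$. Choose a nonzero homogeneous section $z=z_1+\dots+z_r$ of $Q'$, over any smooth scheme, with the $z_i$ negligible in $Q$ and $r$ minimal. Take a frame for $z_1$. Each $\omega_cz$ is a section of $Q'$ and a sum of $r-1$ negligible sections. By minimality it is zero, so $z$ is negligible.

iii) By i), the sum $t(Q)$ of all torsion submodules is torsion, and $Q/t(Q)$ has no nonzero torsion submodule. By ii), a negligible section generates a torsion submodule.
\end{proof}

\subsection{Acyclic homotopy modules are torsion}

We need two standard general position facts.

\begin{lemma}\label{position}
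Let $k'$ be a finite extension of $k$, and let $d\ge1$.
\begin{enumerate}
\item[i)] A rational point $x$ of a smooth $d$-dimensional $k'$-variety $X$ has an open neighborhood that is finite \'etale over an affine open subset of $\A^d_{k'}$.
\item[ii)] Let $g$ be a squarefree polynomial on $\A^d_{k'}$ with $g(0)\ne0$. There are polynomial coordinates $(y_1,\dots,y_{d-1},t)$ centered at $0$ in which $g$ is monic in $t$ up to a constant, and $g(0,t)$ is separable.
\end{enumerate}
\end{lemma}

\begin{proof}
i) Take $X$ affine and connected, with projective closure $\overline X$. The quadrics through $x$ define an unramified morphism away from $x$, and their differentials span the cotangent space at $x$. By Bertini's theorem, $d$ general such quadrics $g_1,\dots,g_d$ cut $\overline X$ in a finite reduced subscheme of $X$. Choose a quadric $g_0$ vanishing nowhere on this subscheme. Then $(g_0:\dots:g_d):\overline X\to\mathbb P^d$ is finite. Its fiber through $x$ lies in $X$, and the morphism is \'etale along that fiber. Now shrink the target.

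ii) For $d=1$ there is nothing to prove. Otherwise fix $e>\max(\deg g,1)$, and substitute $y_i+q_i(t)$ for $y_i$, where $q_i$ is a general polynomial of degree $e^i$ with $q_i(0)=0$. Distinct monomials of $g$ acquire distinct degrees in $t$, with constant leading coefficients. This gives the first assertion.

For the second, consider the triples $(y,t,v)\in\A^d\times\A^{d-1}$ such that $g$ and its derivative in the direction $(v,1)$ vanish at $(y,t)$. They form a subset of codimension at least two, because $\{g=0\}$ is generically smooth. For each $t\ne0$, the linear map $q\mapsto(q(t),q'(t))$ is surjective. By a dimension count, $g(q(t),t)$ has no multiple nonzero root for general $q$. Zero is not a root.
\end{proof}

\begin{theorem}\label{acyclictorsion}
A homotopy module $Z$ with $Z(k)=0$ is a torsion $R$-module.
\end{theorem}

\begin{proof}
Put $\overline Z=Z/t(Z)$. Call a smooth scheme $X$ \emph{good} if $Z(X)\to\overline Z(X)$ is zero. We must show that every $X$ is good. Since $\overline Z$ is a sheaf, it suffices that each closed point of $X$ has a good \'etale neighborhood.

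\emph{Step 1. If $p:X\to S$ is finite \'etale, $S$ is affine, and every open subset of $S$ is good, then $X$ is good.}

We work near a closed point $s\in S$. Replacing $X$ by $X\sqcup S$ if necessary, we may assume that $p$ has even degree $m\ge2$. The fiber over $s$ is the spectrum of an \'etale $k$-algebra, which has a single generator because $k$ is infinite. Lift the generator to a function $f$ on $X$. After shrinking $S$, it separates the points of each geometric fiber. Choose a finite \'etale cover $S'\to S$ that splits $X$, with sheets $s_1,\dots,s_m:S'\to X$. The functions $f_j=s_j^*f$ form a frame on $S'$.

Let $z\in Z(X)$ be homogeneous, and let $z_j\in\overline Z(S')$ be the image of $s_j^*z$. For $a\in k$, the trace of $[a-f]z$ is a section of $Z$ over $S\setminus p\{f=a\}$. It therefore vanishes in $\overline Z$. Its pullback to $S'$ is $\sum_j[a-f_j]z_j$. So for $c\in k^m$ and $b_{ij}=[c_i-f_j]$ we have
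\[
\sum_jb_{ij}z_j=0\quad\text{on }S'_c,\qquad i=1,\dots,m.
\]

We solve this system by Cramer's rule. Let $D_{il}$ be the determinant of $(b_{ij})$ with row $i$ and column $l$ deleted, with factors written in the order of the rows. Replace column $l$ of $(b_{ij})$ by column $j$ and expand along it. The cofactor sign is $(-1)^{i+l}$, and moving $b_{ij}$ to the right end contributes $(-1)^{m-i}$. Hence
\[
(-1)^{m+l}\sum_iD_{il}\,b_{ij}=\delta_{jl}\,\omega_c .
\]
It follows that $\omega_cz_l=\pm\sum_iD_{il}\sum_jb_{ij}z_j=0$. Each $z_l$ is thus negligible in $\overline Z$, hence zero by Lemma \ref{torsionclass}. The $s_l$ cover $X$, so $z$ vanishes in $\overline Z$.

\emph{Step 2. Induction on $d=\dim X$.}

For $d=0$, apply Step 1 with $S=\Spec k$, which is good by hypothesis.

Let $d\ge1$, and suppose first that $X$ is open in $\A^d_{k'}$ with $k'/k$ finite. After enlarging $k'$ and translating, a given closed point becomes the origin. It has a neighborhood $\{g\ne0\}\subseteq X$ with $g$ squarefree. Choose coordinates as in Lemma \ref{position} ii). Over an \'etale neighborhood $S$ of $0\in\A^{d-1}_{k'}$, the polynomial $g$ is a constant times $\prod_i(t-\theta_i)$, and the $\theta_i$ have invertible differences. By induction $S$ is good. By (H3), so is $\A^1_S\setminus\bigcup_i\{t=\theta_i\}$, which is an \'etale neighborhood of our point.

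So all open subsets of all $\A^d_{k'}$ are good. The general case follows from Lemma \ref{position} i) and Step 1, after a finite extension that makes the given closed point rational.
\end{proof}

\section{The depth of small motives}\label{depth}

Throughout this section $n\ge1$, $|k|\ge\aleph_n$, and $H=h_j(N)$ with $N$ small. We first compute Koszul cohomology on the terms of the Gersten resolution. We then pass to arbitrary torsion modules by dimension shifting, as in the theory of depth in commutative algebra.

\subsection{Koszul cohomology}

\begin{lemma}\label{retraction}
Let $F\subseteq E$ be fields on which a cycle module $H'$ with rational coefficients is defined. Let $f_1,\dots,f_m\in F$ be distinct, and let $c_1,\dots,c_m\in E$ be algebraically independent over $F$. There is a homomorphism $\rho:H'(E)\to H'(F)$ of weight $-m$ that commutes with the elements of even weight in $K^M_*(F)$ and satisfies
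\[
\rho(\omega_c\,a_E)=a\qquad\text{for all }a\in H'(F).
\]
\end{lemma}

\begin{proof}
For a simple extension $E_1\subseteq E_2$, the restriction map has a $K^M_*(E_1)$-linear retraction. If the extension is finite, take the transfer divided by the degree. If $E_2=E_1(t)$, take the specialization $b\mapsto\partial_{t=0}([t]b)$. Values of $H'$ commute with directed unions of fields. So Zorn's lemma gives a $K^M_*(F(c))$-linear retraction $H'(E)\to H'(F(c))$.

Compose it with the residues at $c_m=f_m$, then at $c_{m-1}=f_{m-1}$, and so on. These commute with the even part of $K^M_*(F)$. In the expansion \eqref{omega} of $\omega_ca$, they kill every term with $\sigma\ne\mathrm{id}$, because the $f_j$ are distinct. They send the remaining term to $\pm a$, with a sign depending only on $m$.
\end{proof}

Fix a smooth scheme $U$, a frame $f$ on $U$, and $q\ge0$. Put
\[
G=\bigoplus_{y\in U^{(q)}}H(\kappa(y)).
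\]
For a finite set $S\subseteq k^m$, let $U_S=\bigcap_{c\in S}U_c$. Let $G(S)$ be the summand of $G$ indexed by the points of $U_S$.

For $I\subseteq k^m$ and $w\in\Z$ we define a complex $C(I)$. An $i$-cochain is an alternating family of elements $\xi_S\in G(S)$ of weight $w+mi$, indexed by the ordered $i$-element subsets $S\subseteq I$. There is no finiteness condition on the family. The differential is
\[
(d\xi)_{c_0\dots c_i}=\sum_a(-1)^a\,\omega_{c_a}\,\xi_{c_0\dots\widehat{c_a}\dots c_i},
\]
where each term is first projected to $G(\{c_0,\dots,c_i\})$. Assertions about $C(I)$ are made for all $w$ at once. For $J\subseteq I$, restriction $C(I)\to C(J)$ is a surjective chain map.

\begin{lemma}\label{enlarge}
If $J\subseteq I$ and $C(J)$ is exact in degrees $\le\nu$, then so is $C(I)$.
\end{lemma}

\begin{proof}
Grade by $|S\cap J|$ and $|S\setminus J|$. This presents $C(I)$ as the total complex of a first quadrant double complex. Each row is a product, over finite sets $S'\subseteq I\setminus J$, of copies of $C(J)$ formed with the points of $U_{S'}$ only. The differential preserves the point $y$, so these copies are direct summands of $C(J)$. Hence all rows are exact in degrees $\le\nu$.
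\end{proof}

The appearance of $\aleph_n$ in homological dimension is classical \cite{Os}. The closure argument in the next proof is of the kind used by Holt for uncountable locally finite groups \cite{Ho}.

\begin{theorem}\label{koszul}
The complex $C(k^m)$ is exact in degrees $\le n$.
\end{theorem}

\begin{proof}
Write $N=\bigoplus_\lambda N_\lambda$, with $N_\lambda$ defined over a finitely generated extension $k_\lambda$ of a countable field $k_0$. Then $H=\bigoplus_\lambda H_\lambda$. By (H2), $H_\lambda$ is a cycle module on all fields containing the perfect closure of $k_\lambda$. Enlarge $k_0$, and with it the $k_\lambda$, so that $U$ and $f$ come from a model $U_0$ over $k_0$.

Call $I\subseteq k^m$ \emph{independent} if all the entries of all its members are algebraically independent over $k_0$. Since $k$ has transcendence degree $|k|$ over $k_0$, there is an independent set of cardinality $\aleph_n$. By Lemma \ref{enlarge} it suffices to prove the following, by induction on $\nu\le n$:
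\begin{equation}\label{claim}
\text{if $I$ is independent and $|I|=\aleph_\nu$, then $C(I)$ is exact in degrees $\le\nu$.}
\end{equation}

\emph{Step 1. Fields of definition.}
Complete the entries of $I$ to a transcendence basis of $k/k_0$ by a set $B$. For $J\subseteq I$, let $k_J$ be the algebraic closure in $k$ of the field generated by $k_0$, $B$ and the entries of $J$. Then $k$ is the union of the $k_J$ with $J$ finite.

The field $k_J$ is perfect and algebraically closed in $k$, so $k/k_J$ is regular. A codimension $q$ point $y_0$ of $U_0\otimes k_J$ therefore has exactly one codimension $q$ point $y\in U$ above it, and $\kappa(y)$ is the fraction field of $\kappa(y_0)\otimes_{k_J}k$. Let $G_J\subseteq G$ be the sum of the images of the groups $H_\lambda(\kappa(y_0))$, over all such $y_0$ and all $\lambda$ with $k_\lambda\subseteq k_J$. The groups $G_J$ increase with $J$. Every element of $G$ lies in $G_J$ for some finite $J$.

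\emph{Step 2. Let $J\subsetneq I$, and let $\xi\in C(I)$ be a cocycle with $\xi_S\in G_J$ for all $S\subseteq J$. Then $\xi|_J$ is a coboundary.}

Choose $c\in I\setminus J$. Its entries are algebraically independent over $k_J$, hence over each $\kappa(y_0)$. In particular the corresponding points $y$ lie in $U_c$. Define $\rho:G\to G$ as follows. If $y$ comes from $y_0$ and $k_\lambda\subseteq k_J$, use on the summand $H_\lambda(\kappa(y))$ the composite
\[
H_\lambda(\kappa(y))\longrightarrow H_\lambda(\kappa(y_0))\longrightarrow H_\lambda(\kappa(y)),
\]
whose first map is given by Lemma \ref{retraction}. On all other summands let $\rho$ be zero.

Then $\rho$ preserves the point $y$, and $\rho(\omega_ca)=a$ for $a\in G_J$. It also commutes with $\omega_{c'}$ for $c'\in J$, wherever the latter is defined. Indeed, at the relevant points $\omega_{c'}$ is an even element of $K^M_*(\kappa(y_0))$.

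Put $\eta_S=\xi_{c,S}$ for $S\subseteq J$, regarded as an element of $G(S)$. The cocycle condition at $(c,S)$ says that
\[
\omega_c\,\xi_S=(d\eta)_S\quad\text{at the points of }U_c .
\]
Applying $\rho$, which kills the summands outside $U_c$, gives $\xi|_J=d(\rho\eta)$.

\emph{Step 3. Proof of \eqref{claim}.}
A $0$-cocycle lies in $G_J$ for a finite $J$, so it is zero by Step 2. This is the case $\nu=0$.

Let $\nu\ge1$. Exactness in degrees $<\nu$ follows from the induction hypothesis and Lemma \ref{enlarge}. Identify $I$ with the initial ordinal of cardinality $\aleph_\nu$, and let $\xi$ be a $\nu$-cocycle. For each $S$ choose a finite set $J(S)\subseteq I$ with $\xi_S\in G_{J(S)}$. Let $\mathcal C$ be the set of ordinals $\beta\in I$ of cardinality $\aleph_{\nu-1}$ such that $S\subseteq\beta$ implies $J(S)\subseteq\beta$. Since $\aleph_\nu$ is regular and uncountable, $\mathcal C$ is closed and unbounded. By Step 2, $\xi|_\beta$ is a coboundary for each $\beta\in\mathcal C$.

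We choose compatible primitives $\eta_\beta$ by recursion along $\mathcal C$. Start with any primitive at the least element. At a limit point take the union of the earlier ones. This defines a cochain, since each finite subset occurs at an earlier stage.

Suppose $\beta'$ is the successor of $\beta$ in $\mathcal C$, and choose $\eta'$ with $d\eta'=\xi|_{\beta'}$. Then $\eta'|_\beta-\eta_\beta$ is a $(\nu-1)$-cocycle in $C(\beta)$. By the induction hypothesis it equals $d\zeta$, where $\zeta=0$ if $\nu=1$. Extend $\zeta$ to a cochain $\zeta'$ on $\beta'$ and set $\eta_{\beta'}=\eta'-d\zeta'$.

The union of all the $\eta_\beta$ is a primitive of $\xi$.
\end{proof}

\subsection{Proof of Theorem \ref{vanishing}}

Let $R[U]$ be the free $R$-module on a smooth scheme $U$. Given a frame on $U$ and $w\in\Z$, form the Koszul complex
\[
P_i=\bigoplus_{S\subseteq k^m,\ |S|=i}R[U_S]\,e_S,\qquad de_S=\sum_{c\in S}\pm\,\omega_c\,e_{S\setminus\{c\}},
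\]
with $e_S$ of weight $w+mi$. A module generated by a negligible section is a quotient of $H_0(P)$ for some such $P$.

\begin{lemma}\label{P}
All the homology sheaves $H_i(P)$ are torsion, and $\Hom_{D(R)}(P,H[i])=0$ for $i\le n$.
\end{lemma}

\begin{proof}
The complex $P$ is the sheafification of a presheaf whose value on $V$ is a direct sum over the morphisms $g:V\to U$. The summand of $g$ is the Koszul complex of $R(V)$ on the elements $g^*\omega_c$ with $g(V)\subseteq U_c$. Take a homogeneous homology class in this summand, and any $c\in k^m$. After restriction to $g^{-1}U_c$, the element $g^*\omega_c$ is one of the Koszul variables, so it kills the class. Thus the class is negligible for the frame $g^*f$. Lemma \ref{torsionclass} ii) gives the first assertion.

Let $H\to\mathcal J^\bullet$ be an injective resolution. The groups in the second assertion are the cohomology groups of the first quadrant double complex
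\[
\prod_{|S|=i}\mathcal J^q(U_S)_{w+mi}.
\]
By (H1), the restriction of $\mathcal J^\bullet$ to the Zariski site of $U$ is a flasque resolution of $H$. So is the Gersten complex. Both are complexes of modules over the Zariski version of $R$, with the usual signs. Both therefore map to one injective resolution over that sheaf of rings, by maps that are quasi-isomorphisms on every open set.

We may thus replace $\mathcal J^\bullet$ by the Gersten complex. The row with index $q$ is then the complex $C(k^m)$, and Theorem \ref{koszul} applies.
\end{proof}

By Theorem \ref{acyclictorsion}, it suffices to show that $\Ext^i_R(Q,H)=0$ for all torsion modules $Q$ and all $i\le n$. We assume this in degrees less than $i$ and prove it in degree $i$.

For $Q=H_0(P)$ there is an exact sequence
\[
\Hom(\tau_{\ge1}P,H[i-1])\longrightarrow\Ext^i_R(H_0(P),H)\longrightarrow\Hom(P,H[i]).
\]
The right term vanishes by Lemma \ref{P}. The left term has a finite filtration by subquotients of the groups $\Ext_R^{i-1-a}(H_a(P),H)$ with $a\ge1$. These vanish by Lemma \ref{P} and the induction hypothesis.

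Next let $Q=H_0(P)/Q'$. Then $Q'$ is torsion, so $\Ext_R^{i-1}(Q',H)=0$. Hence $\Ext_R^i(Q,H)=0$.

Finally, any torsion module is the union of a continuous well-ordered chain, starting at zero, whose successive quotients are generated by negligible sections. Vanishing of $\Ext^i_R(-,H)$ passes to such unions, by the Auslander--Eklof lemma. This proves Theorem \ref{vanishing}. \qed

\section{Fields of smaller cardinality}\label{smaller}

\begin{proof}[Proof of Theorem \ref{main}, ii)$\Rightarrow$i)]
Suppose $|k|\le\aleph_n$ for some finite $n$. By its construction from finite correspondences, the homotopy category of geometric motives has a skeleton with at most $\aleph_n$ morphisms. Flat modules over an additive category of this size have projective dimension at most $n+1$ \cite{GJ}, \cite{Si}.

Let $Z=Z_0$ be any motive. Choose cofiber sequences $Z_{i+1}\to F_i\to Z_i$, where $F_i$ is a direct sum of geometric motives and every map from a geometric motive to $Z_i$ lifts to $F_i$. On geometric motives, the functor $\Hom(-,Z)$ is cohomological, hence flat. The $\Hom(-,F_i)$ form a projective resolution of it. So $\Hom(-,Z_{n+1})$ is projective, and $Z_{n+1}$ is a retract of $F_{n+1}$. Thus $Z$ lies in the thick subcategory generated by the small motives.

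If \eqref{orth} held, every acyclic $Z$ would satisfy $\map(Z,Z)=0$. Every motive would then lie in the image of $L$, which is the localizing subcategory generated by the $\Q(w)$. The motive of an elliptic curve does not lie there \cite[\S7]{To}.
\end{proof}

\begin{theorem}\label{heart}
Let $k$ be uncountable and perfect. Let $M$ be any homotopy module, and let $H=h_j(N)$ with $N$ small. Then every graded $K^M_*(k)$-linear map $M(k)\to H(k)$ comes from a unique morphism $M\to H$.
\end{theorem}

\begin{proof}
Evaluation at $k$ is an exact functor from homotopy modules to graded $K^M_*(k)_\Q$-modules, and it preserves sums. Its left adjoint $\ell$ sends the free module to $h_0(\one)$. The unit is an isomorphism on free modules, hence on all modules. So the kernel and cokernel of $\ell(M(k))\to M$ vanish at $k$. By Theorem \ref{vanishing} with $n=1$, they have no $\Hom$ or $\Ext^1$ into $H$. Therefore $\Hom(M,H)=\Hom(\ell(M(k)),H)$.
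\end{proof}

\begin{proof}[Proof of Theorem \ref{mainC}]
Take $M=h_0(M(X))$ and $H=h_0(M(Y))$. By duality, $H_w(F)=\CH^{\dim Y+w}(Y_F,w)_\Q$ for every field $F$ over $k$. Thus $H(k)=A_*(Y)$, and likewise $M(k)=A_*(X)$. Since $M(X)$ is connective, $\Hom(M,H)=H_0(X)$. Since $H_{-1}=0$, the Gersten resolution identifies this group with $H_0(k(X))=\CH_0(Y_{k(X)})_\Q$.
\end{proof}

\begin{remark}
The proof of ii)$\Rightarrow$i) uses infinite direct sums. We do not know whether ZFC proves that $\Gamma$ is fully faithful on the geometric motives over $\C$. Some size hypothesis is needed even for geometric motives: the motive $h^1$ of an elliptic curve over $\overline{\mathbf F}_p$ is acyclic.
\end{remark}

\section{Multiplicative structures on $K(X)$}\label{mult}

We return to the hypothesis $|k|\ge\aleph_\omega$.

\begin{lemma}\label{ideal}
If $Z$ is acyclic and $N$ is small, then $\map(Z\otimes M,N)=0$ for every motive $M$.
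\end{lemma}

\begin{proof}
By passing to colimits we may assume that $M$ is geometric. Then $M^\vee\otimes N$ is small, and \eqref{orth} applies.
\end{proof}

The spectrum $\KGL_\Q$ is an $E_\infty$ algebra in $\DM(k)$, with underlying motive $\bigoplus_w\Q(w)[2w]$ \cite[\S14]{CD}. The functor $\Gamma_K=\map(\one,-)$ takes $\KGL_\Q$-modules to $K(k)_\Q$-modules. As before, it has a symmetric monoidal left adjoint $L_K$ with $\Gamma_KL_K\simeq\mathrm{id}$. By Bott periodicity, a module $Z$ with $\Gamma_KZ=0$ is acyclic. We call a $\KGL_\Q$-module small if its underlying motive is small.

\begin{theorem}\label{operads}
For motives $M_1,\dots,M_r$ with $r\ge0$, and a small motive $N$, the map
\[
\map(M_1\otimes\dots\otimes M_r,N)\longrightarrow\map_\caA(\Gamma M_1\otimes_\caA\dots\otimes_\caA\Gamma M_r,\Gamma N)
\]
is an equivalence. The same holds for $\KGL_\Q$-modules, with $\Gamma_K$ and $K(k)_\Q$ in place of $\Gamma$ and $\caA$.

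In either setting, a small object and its image have equivalent spaces of $E_n$ structures, for $1\le n\le\infty$. This is compatible with the underlying multiplications in the homotopy categories. The spaces of $E_n$ maps between small $E_n$ algebras are preserved as well.
\end{theorem}

\begin{proof}
By adjunction, the map is induced by $\bigotimes_iL\Gamma M_i\to\bigotimes_iM_i$. The cofiber of the latter has a finite filtration with quotients $Z\otimes M$, where $Z$ is acyclic. Now apply Lemma \ref{ideal}.

For $\KGL_\Q$-modules we need $\map_{\KGL_\Q}(Z\otimes_{\KGL_\Q}M,N)=0$. The bar resolutions write this spectrum as a limit of spectra $\map(Z\otimes\KGL_\Q^{\otimes a}\otimes M,N)$. These vanish by the same lemma.

So the lax symmetric monoidal functors $\Gamma$ and $\Gamma_K$ restrict to fully faithful maps of $\infty$-operads on small objects. This implies the remaining assertions.
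\end{proof}

\begin{proof}[Proof of Theorem \ref{mainK}]
The module $\KGL^X_\Q=\KGL_\Q\otimes h(X)$ is a direct sum of geometric motives, so it is small. Its image under $\Gamma_K$ is $K(X)_\Q$. Part ii) is therefore a case of Theorem \ref{operads}.

If $X$ is projective, Atiyah duality and the Thom isomorphism make $\KGL^X_\Q$ self-dual, by the pairing given by multiplication and pushforward. Hence
\[
\map_{\KGL_\Q}(\KGL^X_\Q,\KGL^Y_\Q)\simeq K(X\times Y)_\Q .
\]
Part i) now follows from the case $r=1$ of Theorem \ref{operads}.
\end{proof}

\begin{corollary}
Let $X$ and $Y$ be smooth and projective.
\begin{enumerate}
\item[i)] The $\caA$-modules $\Gamma h(X)$ and $\Gamma h(Y)$ are equivalent if and only if $X$ and $Y$ have isomorphic rational Chow motives.
\item[ii)] The $K(k)_\Q$-modules $K(X)_\Q$ and $K(Y)_\Q$ are equivalent if and only if there are classes in $K_0(X\times Y)_\Q$ and $K_0(Y\times X)_\Q$ that are inverse under convolution.
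\item[iii)] If $X$ is an abelian variety, the usual $K(k)_\Q$-bilinear multiplication on $K(X)_\Q$ has a unique $E_\infty$ refinement, up to an equivalence homotopic to the identity.
\end{enumerate}
\end{corollary}

\begin{proof}
Part i) follows from Theorem \ref{main}, since Chow motives embed fully faithfully in the homotopy category of $\DM(k)$. Part ii) follows from Theorem \ref{mainK} i).

For iii), Theorem \ref{operads} lets us work with $\KGL_\Q^X$. By K\"unnemann's theorem \cite{Ku}, multiplication gives an isomorphism $\bigoplus_i\Sym^ih^1(X)\to h(X)$. For any $E_\infty$ refinement $E$, the inclusion of $h^1(X)$ extends to an $E_\infty$ map from the free algebra,
\[
\KGL_\Q\otimes\Sym(h^1(X))\longrightarrow E .
\]
Rationally, symmetric powers are retracts of tensor powers. So the underlying map of modules depends only on the multiplication in the homotopy category. It is therefore the same equivalence for every refinement $E$, and the claim follows.
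\end{proof}

\begin{remark}
By Theorem \ref{operads}, the $E_\infty$ algebra $\Gamma h(X)$ over $\caA$ determines the $E_\infty$ algebra $h(X)$, for any smooth variety $X$. It therefore determines the image of $h(X)$ under every symmetric monoidal realization. In characteristic zero, for example, the multiplicative cycle complexes of $X$, as an algebra over those of $k$, determine the de Rham algebra of $X$ up to quasi-isomorphism.
\end{remark}

\begin{thebibliography}{99}
\bibitem{BT} F.~Bogomolov and Y.~Tschinkel, \emph{Milnor $K_2$ and field homomorphisms}, Surv. Differ. Geom. 13 (2009), 223--244.
\bibitem{CP} A.~Cadoret and A.~Pirutka, \emph{Reconstructing function fields from Milnor $K$-theory}, arXiv:1808.04944.
\bibitem{CD} D.-C.~Cisinski and F.~D\'eglise, \emph{Triangulated categories of mixed motives}, Springer, 2019.
\bibitem{De} F.~D\'eglise, \emph{Modules homotopiques}, Amer. J. Math. 133 (2011), 519--560.
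\bibitem{DI} D.~Dugger and D.~C.~Isaksen, \emph{Motivic cell structures}, Algebr. Geom. Topol. 5 (2005), 615--652.
\bibitem{GG} S.~Gorchinskiy and V.~Guletski\u{\i}, \emph{Motives and representability of algebraic cycles on threefolds over a field}, J. Algebraic Geom. 21 (2012), 347--373.
\bibitem{GJ} L.~Gruson and C.~U.~Jensen, \emph{Dimensions cohomologiques reli\'ees aux foncteurs $\varprojlim^{(i)}$}, Lecture Notes in Math. 867 (1981), 234--294.
\bibitem{Ho} D.~F.~Holt, \emph{Uncountable locally finite groups have one end}, Bull. London Math. Soc. 13 (1981), 557--560.
\bibitem{KM} I.~K\v{r}\'{\i}\v{z} and J.~P.~May, \emph{Operads, algebras, modules and motives}, Ast\'erisque 233 (1995).
\bibitem{Ku} K.~K\"unnemann, \emph{On the Chow motive of an abelian scheme}, Proc. Sympos. Pure Math. 55, Part 1 (1994), 189--205.
\bibitem{MVW} C.~Mazza, V.~Voevodsky and C.~Weibel, \emph{Lecture notes on motivic cohomology}, Clay Math. Monogr. 2, 2006.
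\bibitem{NSO} N.~Naumann, M.~Spitzweck and P.~A.~{\O}stv{\ae}r, \emph{Existence and uniqueness of $E_\infty$ structures on motivic $K$-theory spectra}, J. Homotopy Relat. Struct. 10 (2015), 333--346.
\bibitem{Os} B.~L.~Osofsky, \emph{The subscript of $\aleph_n$, projective dimension, and the vanishing of $\varprojlim^{(n)}$}, Bull. Amer. Math. Soc. 80 (1974), 8--26.
\bibitem{Ro} M.~Rost, \emph{Chow groups with coefficients}, Doc. Math. 1 (1996), 319--393.
\bibitem{Rov} M.~Rovinsky, \emph{Motives and admissible representations of automorphism groups of fields}, Math. Z. 249 (2005), 163--221.
\bibitem{Si} D.~Simson, \emph{On pure global dimension of locally finitely presented Grothendieck categories}, Fund. Math. 96 (1977), 91--116.
\bibitem{Sp} M.~Spitzweck, \emph{Derived fundamental groups for Tate motives}, arXiv:1005.2670.
\bibitem{To} B.~Totaro, \emph{The motive of a classifying space}, Geom. Topol. 20 (2016), 2079--2133.
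\end{thebibliography}

\end{document}
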